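\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{trace}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\sltwo{\mathfrak{sl}_2}
\def\half{\frac12}

\begin{document}

\title[Complete isomonodromic deformations by covers]{Complete isomonodromic deformations by ramified covers: a short classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Diarra--Loray classification of complete isomonodromic deformations obtained by pull-back along ramified covers. The lists of Doran and Diarra are recovered along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(E,\nabla)$ be a logarithmic $\sltwo$-connection on a compact Riemann surface $X$ of genus $g$, with polar set $D=\{p_1,\ldots,p_n\}$. When the marked curve $(X,D)$ moves, the connection can follow it with constant monodromy. Such an isomonodromic deformation is \emph{complete} if it uses all $3g-3+n$ moduli of $(X,D)$. In genus $0$, complete deformations give solutions of the Painlev\'e VI equation and of Garnier systems.

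Pulling back an isomonodromic deformation by a family of ramified covers produces another one, which is rarely complete. Pull-backs of a fixed hypergeometric system were used by Doran \cite{Doran} and by Andreev and Kitaev \cite{AK} to construct algebraic Painlev\'e VI solutions. Those that are complete and have Zariski dense monodromy were listed by Doran in the Painlev\'e case, and by Diarra \cite{Diarra} in the Garnier case. Diarra and Loray \cite{DL} then allowed the connection downstairs to move as well, in any genus, and classified all complete pull-backs.

Their proof compares hyperbolic areas. It bounds the degree separately in three ranges of the largest orbifold order, and then examines degrees $2$, $3$ and $4$ according to the types of orbifold points. The hypergeometric case is quoted from the earlier work, where it needs a further analysis.

In this note we count the apparent singular points created by the cover. One inequality bounds their number from below. We rewrite it with the weights of the \emph{Euclidean} orbifolds $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. It then says that certain sums of non-negative integers are at most $4$, $3$, $4$ and $6$ respectively, whatever the degree, and the whole classification can be read off.

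Several ingredients are not new. Combining a parameter count with the Riemann--Hurwitz formula and orbifold hyperbolicity is the method of \cite{Doran,Diarra,DL}, and a form of equality (\ref{eq:three}) below appears in \cite{Diarra}. The enumeration of double covers is close to that of \cite{DL}, from which we also take the use of the Klein four-group in degree $4$. No classification result from these papers is used.

\section{Constructions via ramified covers}\label{SecConstructions}

By a \emph{gauge transformation} we mean a birational bundle transformation combined with a twist by a rank $1$ connection. A pole is \emph{apparent} if its local monodromy is $\pm I$. Apparent poles can be moved or removed by gauge transformations, except that one may have to remain when there is no other pole. We never count them: from now on $D$ is the set of non-apparent poles.

Let $\nu_i\in\{2,3,\ldots,\infty\}$ be the order in $\PSL_2(\C)$ of the local monodromy at $p_i$. We have $\nu_i=2$ exactly when the exponent at $p_i$ (the difference of the eigenvalues of the residue) lies in $\half+\mathbb Z$. A gauge transformation then makes it equal to $\half$.

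Given a cover $\phi:\tilde X\to X$ of degree $d$, we denote by $\tilde g$ the genus of $\tilde X$, by $\tilde D$ the set of non-apparent poles of $\phi^*\nabla$, and by $\tilde n$ their number. We set $\tilde N=3\tilde g-3+\tilde n$. A critical value of $\phi$ is \emph{free} if it is not in $D$.

\subsection{Moving connections}
Table \ref{TabMoving} describes seven constructions with $X=\PP^1$. The first two are the quadratic transformation of Painlev\'e VI \cite{Kitaev} and its iterate, whose cover is Galois with group $(\mathbb Z/2)^2$. The next two are studied in \cite{Lame} and \cite{HL}. The last three were found in \cite{DL}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|c|c|}
\hline
 & $d$ & exponents at $p_1,\ldots,p_n$ & critical values & $(\tilde g,\tilde n)$ & in \cite{DL}\\
\hline
(a) & $2$ & $\half,\half,\theta,\theta'$ & $p_1,p_2$ & $(0,4)$ & \S1.1\\
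(b) & $4$ & $\half,\half,\half,\theta$ & $p_1,p_2,p_3$ & $(0,4)$ & \S1.2\\
(c) & $2$ & $\half,\half,\half,\theta$ & $p_1,\ldots,p_4$ & $(1,1)$ & \S1.4\\
(d) & $2$ & $\half,\half,\half,\half,\half,\half$ & $p_1,\ldots,p_6$ & $(2,0)$ & \S1.5\\
(e) & $2$ & $\half,\half,\half,\theta$ & $p_1,p_2,p_3$, one free & $(1,2)$ & \S2.1\\
(f) & $2$ & $\half,\half,\half,\half,\half$ & $p_1,\ldots,p_5$, one free & $(2,0)$ & \S2.2\\
(g) & $2$ & $\half,\half,\half,\half,\theta$ & $p_1,\ldots,p_4$ & $(1,2)$ & \S2.3\\
\hline
\end{tabular}
\medskip
\caption{Pull-backs of a moving connection}\label{TabMoving}
\end{table}

\subsection{Hypergeometric systems}
In Table \ref{TabRigid}, we have $X=\tilde X=\PP^1$ and $n=3$. The symbol $k^m$ stands for $m$ points of ramification index $k$, and $*$ for any order such that $\sum1/\nu_i<1$. Each cover also has $\tilde n-3$ simple critical points, with distinct free critical values. The ramification types with $\tilde n=4$ form Doran's list \cite{Doran}, and those with $\tilde n>4$ form Diarra's \cite{Diarra}.

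\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|l|l|}
\hline
$(\nu_1,\nu_2,\nu_3)$ & $d$ & over $p_1$ & over $p_2$ & over $p_3$ & $\tilde n$\\
\hline
$(2,*,*)$ & $2$ & $[2]$ & $[1^2]$ & $[1^2]$ & $4$\\
$(2,4,*)$ & $4$ & $[2^2]$ & $[4]$ & $[1^4]$ & $4$\\
$(2,3,*)$ & $3$ & $[2,1]$ & $[3]$ & $[1^3]$ & $4$\\
$(2,3,*)$ & $4$ & $[2^2]$ & $[3,1]$ & $[1^4]$, $[2,1^2]$ & $5,4$\\
$(2,3,*)$ & $6$ & $[2^3]$ & $[3^2]$ & $[1^6]$, $[2,1^4]$, $[2^2,1^2]$, $[3,1^3]$ & $6,5,4,4$\\
$(2,3,7)$ & $10$ & $[2^5]$ & $[3^3,1]$ & $[7,1^3]$ & $4$\\
$(2,3,7)$ & $12$ & $[2^6]$ & $[3^4]$ & $[7,1^5]$, $[7,2,1^3]$ & $5,4$\\
$(2,3,8)$ & $12$ & $[2^6]$ & $[3^4]$ & $[8,1^4]$ & $4$\\
$(2,3,7)$ & $18$ & $[2^9]$ & $[3^6]$ & $[7^2,1^4]$ & $4$\\
\hline
\end{tabular}
\medskip
\caption{Pull-backs of a hypergeometric system}\label{TabRigid}
\end{table}

\section{Results}\label{SecResults}

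We keep the standing conventions of \cite{DL}: the cover is non-trivial, $d\ge2$, and there is something to deform upstairs, $\tilde N>0$. Ramification types refer to the generic member of a family.

\subsection{Classification}
In section \ref{SecClassification} we prove the main result of \cite{DL}, which is Theorem 2 there.

\begin{thm}[Diarra--Loray]\label{ThmMain}
Consider an isomonodromic deformation $t\mapsto(X_t,D_t,E_t,\nabla_t)$ of logarithmic $\sltwo$-connections and a family of ramified covers $\phi_t:\tilde X_t\to X_t$. Suppose that the pull-back is complete, that is, the map $t\mapsto(\tilde X_t,\tilde D_t)$ to Teichm\"uller space is locally surjective. Then, up to gauge transformation, one of the following holds.
\begin{itemize}
\item The monodromy of $\nabla_t$ is finite, reducible or dihedral.
\item The connection $\nabla_t$ is a fixed hypergeometric system, and the pull-back is an algebraic deformation obtained by moving $\phi_t$. The cover appears in Table \ref{TabRigid}, so in the list of Doran or of Diarra, and $d\le18$.
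\item The deformation downstairs is non-trivial, $X_t=\PP^1$, $d=2$ or $4$, and the construction is one of the seven in Table \ref{TabMoving}.
\end{itemize}
\end{thm}

The proof in \cite{DL} also imposes the condition $3g-3+n\le\tilde N$. We do not need it.

\subsection{Complement}
Theorem 1 of \cite{DL} states that construction (g) induces a dominant, generically two-to-one map. Section \ref{SecTorus} gives a brief proof of this as well. It is independent of the classification.

\section{Classification of covers}\label{SecClassification}

Assume that the monodromy is not finite, reducible or dihedral. We then have the classical hyperbolicity condition
\begin{equation}\label{eq:hyp}
2g-2+\sum_{i=1}^n\Big(1-\frac1{\nu_i}\Big)>0 .
\end{equation}
Indeed, the projective monodromy factors through the orbifold group of signature $(g;\nu_1,\ldots,\nu_n)$. If (\ref{eq:hyp}) fails, this group is finite, cyclic, infinite dihedral or plane crystallographic, so it has an abelian normal subgroup of finite index. If the image of that subgroup is infinite, it has one or two fixed points in $\PP^1$, and the whole monodromy group permutes them.

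We work near a generic value of $t$, where the ramification type is constant and $t\mapsto(\tilde X_t,\tilde D_t)$ is a submersion, and we drop $t$ from the notation. Number the poles so that $\nu_1\le\cdots\le\nu_n$.

A point over $p_i$ is apparent exactly when its ramification index is a multiple of $\nu_i$. Let $a_i$ be the number of these points, and $\tilde n_i$ the number of the other points over $p_i$. Thus $\tilde n=\sum\tilde n_i$, and we put $a=\sum a_i$. The indices in a fiber add up to $d$, so
\begin{equation}\label{eq:fiber}
\nu_ia_i+\tilde n_i\le d .
\end{equation}
When $\nu_i=\infty$ we have $a_i=0$, and $\nu_ia_i$ is read as $0$.

\subsection{Counting apparent points}

\begin{lemma}\label{LemCount}
We have $(d-1)(2g-2+n)+\tilde g-g\le a$.
\end{lemma}

\begin{proof}
Let $b$ be the number of free critical values, and $R\ge b$ the total ramification above them. The pair $(\tilde X,\tilde D)$ is locally a holomorphic function of $(X,D)$ and of these $b$ points. Completeness therefore gives the first of the two relations
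\begin{align}
3\tilde g-3+\tilde n&\le 3g-3+n+b,\label{eq:dim}\\
2\tilde g-2+\tilde n+a&=d(2g-2+n)+R,\label{eq:RH}
\end{align}
and the second is the Riemann--Hurwitz formula. Subtract, and use $b\le R$.
\end{proof}

Suppose that $g\ge1$. Since $\tilde g\ge g$ and $a\le nd/2\le n(d-1)$, the lemma forces $\tilde g=g=1$ and $a=n(d-1)$. But a cover between curves of genus $1$ is unramified. So $a=0$ and $n=0$, which contradicts (\ref{eq:hyp}).

Hence $g=0$, and $n\ge3$ by (\ref{eq:hyp}). The lemma now reads
\begin{equation}\label{eq:main}
(n-2)(d-1)+\tilde g\le a .
\end{equation}

\subsection{At least four poles, degree $d=2$}
Here $a$ is the number of poles with $\nu_i=2$ among the $2\tilde g+2$ critical values, and (\ref{eq:main}) says that $0\le n-a\le2-\tilde g$.
\begin{itemize}
\item If $\tilde g=0$, then $a\le2$, so $n=4$ and $a=2$. This is (a).
\item If $\tilde g=1$, then $a\le4$. The signature $(2,2,2,2)$ is excluded by (\ref{eq:hyp}), so $n=a+1$. For $a=4$ we get (g). For $a=3$ we get (c) or (e), according to whether the fourth critical value is the remaining pole or is free.
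\item If $\tilde g=2$, then $n=a\le6$, and $n\ge5$ by (\ref{eq:hyp}). We get (d) or (f).
\end{itemize}

\subsection{At least four poles, degree $d\ge3$}
Put $s_i=d-2a_i$ and $s=\sum s_i$. Then (\ref{eq:fiber}) and (\ref{eq:main}) become
\begin{equation}\label{eq:2222}
s_i\ge\tilde n_i+(\nu_i-2)a_i
\qquad\text{and}\qquad
2\tilde g+s+(n-4)(d-2)\le4 .
\end{equation}
Note that $s\ge n$ when $d$ is odd. Also, $\tilde N>0$ gives $2\tilde g+\tilde n\ge3$, with equality only if $\tilde g=\tilde n=1$.

It follows that $(n-4)(d-2)\le1$. The case $(n,d)=(5,3)$ would give $s\ge5$, so $n=4$. Then $\nu_4\ge3$ by (\ref{eq:hyp}), and
$$2\tilde g+\tilde n+a_4\le2\tilde g+s\le4 .$$
Thus $a_4$ is $0$ or $1$.
\begin{itemize}
\item Suppose $a_4=0$, so that $s_4=d$. If $d=3$, then $s\ge6$. Hence $d=4$, $\tilde g=0$ and $s_1=s_2=s_3=0$. So $\nu_1=\nu_2=\nu_3=2$, and the fibers over $p_1,p_2,p_3$ are of type $[2^2]$. By Riemann--Hurwitz there is no other ramification. The monodromy group of $\phi$ is transitive and generated by double transpositions, so it is the Klein four-group. This is (b).
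\item Suppose $a_4=1$. Then $\tilde g=\tilde n=1$ and $s\le2$, so $d$ is even. As $s_4=d-2$, we again get $d=4$ and three fibers of type $[2^2]$ without poles. The fourth fiber contains the pole and a point of index at least $3$, so it is of type $[3,1]$. By Riemann--Hurwitz there is no other ramification. A product of three double transpositions in $\Sigma_4$ would then be a $3$-cycle. This is impossible, since it lies in the Klein four-group.
\end{itemize}

So for $n\ge4$ we are always in Table \ref{TabMoving}. In every row of that table $\tilde N>b$, so moving the free critical values is not enough for completeness, and $(X,D)$ must move. This is the third case of Theorem \ref{ThmMain}.

\subsection{Three poles}
Now $(X,D)$ has no moduli, and $\nabla_t$ is a fixed hypergeometric system. The pull-back deformation is algebraic, because covers of a given ramification type form an algebraic Hurwitz family. It remains to find the types.

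By (\ref{eq:main}), (\ref{eq:fiber}) and (\ref{eq:hyp}), we have $d-1+\tilde g\le a\le d\sum1/\nu_i<d$. Hence
\begin{equation}\label{eq:three}
\tilde g=0\qquad\text{and}\qquad d-a_1-a_2-a_3=1 .
\end{equation}
Then (\ref{eq:dim}) and (\ref{eq:RH}) give $b=R=\tilde n-3$, so the critical points outside $\phi^{-1}(D)$ are simple and have distinct images.

Put $r_i=d-\nu_ia_i\ge\tilde n_i$ and $r=r_1+r_2+r_3$, so that $r\ge\tilde n\ge4$. Multiplying (\ref{eq:three}) by $3$, $4$ and $6$, we obtain
\begin{align}
r+\textstyle\sum_i(\nu_i-3)a_i&=3,\label{eq:333}\\
r+r_1+(\nu_2-4)a_2+(\nu_3-4)a_3&=4\qquad\text{if }\nu_1=2,\label{eq:244}\\
r+2r_1+r_2+(\nu_3-6)a_3&=6\qquad\text{if }(\nu_1,\nu_2)=(2,3).\label{eq:236}
\end{align}
Since $r\ge4$, the first identity forces $\nu_1=2$. Then $\nu_2\ge3$ by (\ref{eq:hyp}).

{\bf Assume} $\nu_2\ge4$, so that $\nu_3\ge5$ by (\ref{eq:hyp}). Identity (\ref{eq:244}) gives $r=4$ and $r_1=a_3=(\nu_2-4)a_2=0$. So $d$ is even and $r_2+d=4$. Either $d=2$ and $(r_1,r_2,r_3)=(0,2,2)$, or $d=4$, $\nu_2=4$ and $(r_1,r_2,r_3)=(0,0,4)$.

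{\bf Assume} $\nu_2=3$, so that $\nu_3\ge7$ by (\ref{eq:hyp}). Identity (\ref{eq:236}) gives
$$2r_1+r_2+(\nu_3-6)a_3\le2 .$$
This has eight solutions. For each of them, (\ref{eq:236}) determines $r_3$, and $d=\nu_3a_3+r_3$:
$$\begin{array}{c|cccc|cccc}
\nu_3 & * & * & * & * & 7 & 7 & 8 & 7\\
a_3 & 0&0&0&0& 1&1&1&2\\
(r_1,r_2) & (0,2)&(1,0)&(0,1)&(0,0)&(0,1)&(0,0)&(0,0)&(0,0)\\
\hline
r_3 & 2&3&4&6&3&5&4&4\\
d & 2&3&4&6&10&12&12&18
\end{array}$$

In all cases $r_i<\nu_i$. So the apparent points over $p_i$ have index exactly $\nu_i$, and the indices of the poles over $p_i$ form a partition of $r_i$. The three partitions have $\tilde n\ge4$ parts in total, and writing them out gives Table \ref{TabRigid}. This completes the proof of Theorem \ref{ThmMain}.\qed

\section{The twice-punctured torus}\label{SecTorus}

As in \cite{DL}, we study construction (g) on the monodromy side, with the five poles fixed. The fundamental group of the twice-punctured torus is the subgroup of even words in $\langle\gamma_1,\ldots,\gamma_4\mid\gamma_i^2=1\rangle$. It is free on $\alpha=\gamma_1\gamma_2$, $\beta=\gamma_3\gamma_1$ and $\delta=\gamma_1\gamma_4$. Up to orientation, the loops around the punctures are $\alpha\beta\delta$ and $\delta\beta\alpha$.

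Put $c=2\cos(\pi\theta)$. Let $\mathcal R$ be the character variety of quadruples $(M_1,\ldots,M_4)$ in $\SL_2(\C)$ with $\tr(M_i)=0$ and $\tr(M_1M_2M_3M_4)=c$. Let $\tilde{\mathcal R}$ be that of triples $(A,B,C)$ with $\tr(ABC)=\tr(CBA)=c$. Up to fixed signs, which depend on the choice of twist, the pull-back map $\Phi:\mathcal R\to\tilde{\mathcal R}$ is
$$(A,B,C)=(M_1M_2,\ M_3M_1^{-1},\ M_1M_4).$$
The proof below uses the classical device of the Lie product $AB-BA$; see \cite{Goldman}.

\begin{prop}
Every irreducible point of $\tilde{\mathcal R}$ has exactly two preimages. In particular, $\Phi$ is dominant and generically two-to-one.
\end{prop}

\begin{proof}
A quadruple over $(A,B,C)$ is determined by $M=M_1\in\SL_2(\C)$, and the conditions on $M$ are
$$\tr(M)=\tr(MA)=\tr(MB)=\tr(MC)=0 .$$
These conditions, like the equality $\tr(ABC)=\tr(CBA)$, are symmetric in $A,B,C$. By irreducibility we may therefore assume that $L=AB-BA\ne0$. Then $I,A,B$ are linearly independent, and the first three equations define the line $\C L$. The fourth holds on this line, because $\tr(LC)=\tr(ABC)-\tr(CBA)=0$.

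If $L$ were nilpotent, the equations would say that $A,B,C$ preserve $\ker L$. So $\det L\neq0$, and the solutions are $M=\pm L/\sqrt{\det L}$. The two quadruples are not conjugate, since only scalars commute with $A$, $B$ and $C$.

Finally, $\tilde{\mathcal R}$ is cut out by two equations in the $6$-dimensional character variety of triples, where the reducible locus has dimension $3$. So the irreducible points are dense in $\tilde{\mathcal R}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK} F.~V. Andreev and A.~V. Kitaev, \emph{Transformations $RS^2_4(3)$ of the ranks $\le4$ and algebraic solutions of the sixth Painlev\'e equation}, Comm. Math. Phys. 228 (2002), 151--176.

\bibitem{Diarra} K. Diarra, \emph{Construction et classification de certaines solutions alg\'ebriques des syst\`emes de Garnier}, Bull. Braz. Math. Soc. 44 (2013); arXiv:1201.1499.

\bibitem{DL} K. Diarra and F. Loray, \emph{Ramified covers and tame isomonodromic solutions on curves}, arXiv:1412.8196 (2014).

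\bibitem{Doran} C.~F. Doran, \emph{Algebraic and geometric isomonodromic deformations}, J. Differential Geom. 59 (2001), 33--85.

\bibitem{Goldman} W.~M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol. II, Eur. Math. Soc., 2009.

\bibitem{HL} V. Heu and F. Loray, \emph{Flat rank $2$ vector bundles on genus $2$ curves}, arXiv:1401.2449.

\bibitem{Kitaev} A.~V. Kitaev, \emph{Quadratic transformations for the sixth Painlev\'e equation}, Lett. Math. Phys. 21 (1991), 105--111.

\bibitem{Lame} F. Loray, \emph{Isomonodromic deformation of Lam\'e connections, Painlev\'e VI equation and Okamoto symmetry}, Izv. Math. 80 (2016).

\end{thebibliography}

\end{document}
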